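\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\parskip \medskipamount

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}

\title{Odd Covers by a Majority Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 An `odd cover' of a complete graph is a family of complete bipartite graphs in which every edge appears an odd number of times. Odd covers of a complete 3-graph by complete 3-partite 3-graphs are defined in the same way. Leader and Tan proved that the smallest odd covers of $K_{2k-1}$ and of $K_{2k}^{(3)}$ both have size $k$, the graph case being a conjecture of Buchanan, Clifton, Culver, Nie, O'Neill, Rombach and Yin.

 We give a short, self-contained proof. The upper bound holds because, when an interval slides to its complement, the majority of any three points changes sides an odd number of times. The lower bound is a parity count at a single vertex.
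\end{abstract}

\section{Introduction}

 Write $b(n)$ for the least size of an \emph{odd cover} of $K_n$, that is, of a family of complete bipartite subgraphs in which each edge of $K_n$ appears an odd number of times. The problem of finding $b(n)$ is due to Babai and Frankl~\cite{babai}, who obtained the bound $b(n)\ge\lfloor n/2\rfloor$. Radhakrishnan, Sen and Vishwanathan~\cite{radhakrishnan} found infinitely many even $n$ that attain it. Buchanan, Clifton, Culver, Nie, O'Neill, Rombach and Yin~\cite{buchanan} proved that $\lceil n/2\rceil\le b(n)\le\lceil n/2\rceil+1$, and conjectured that the first inequality is an equality for every odd $n\ge3$.

 There is a similar problem for $K_n^{(3)}$, the family of all 3-subsets of an $n$-set. Three disjoint sets of vertices, called \emph{classes}, determine a \emph{complete 3-partite 3-graph}, whose edges are the 3-sets with one point in each class. An odd cover of $K_n^{(3)}$ is a family of such 3-graphs in which each 3-set appears an odd number of times, and $b_3(n)$ denotes the least size of one.

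 Leader and Tan~\cite{leadertan} settled the conjecture by proving that
 \begin{equation}\label{main}
  b(2k-1)=b_3(2k)=k\qquad\text{for all }k\ge2.
 \end{equation}
 The graph case was proved independently by Buchanan, Clifton, Culver, Frankl, Nie, Ozeki, Rombach and Yin~\cite{buchanan2}. More recently Huang, Yang and Chen~\cite{huang} showed that $b_3(n+1)=b(n)$ and determined $b(n)$ for all even $n$, quoting the odd case from these two papers. Our aim is to give a simpler proof of \eqref{main}. (The further results of \cite{leadertan}, on special odd orders for 3-graphs and on 4-graphs, are separate and will not concern us.)

 For the upper bound, Leader and Tan place the vertices on a circle and count how often a 3-set is covered, in three cases according to the positions of its points. The proof in \cite{buchanan2} builds a cover of two disjoint cliques by induction, and then extends it. We keep the cover of Leader and Tan, but we do not count at all: the members containing a given 3-set turn out to be exactly the steps at which its majority enters or leaves a sliding interval. This leaves no cases to check.

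 For the lower bound, both papers rely on \cite{buchanan}. The adjacency matrix of $K_{2k-1}$ has rank only $2k-2$ over $\mathbb F_2$, so the usual rank bound falls short by one and a second argument is needed. (One such argument, in \cite{buchanan2}, takes a member out of a supposed cover and bounds the rank of what is left by pairing off twin vertices.) We will obtain the exact bound in one step, without computing any rank. The only fact we assume is that a homogeneous linear system with more unknowns than equations has a nonzero solution.

\section{Odd covers of complete 3-graphs}

 In this section we prove the upper bound. Sliding a set to its complement is a familiar device from discrete ham sandwich arguments; the point here is to apply it to the majority of a 3-set.

 \begin{thm}\label{upper}
  For every $k\ge2$ we have $b_3(2k)\le k$.
 \end{thm}
 \begin{proof}
  Take the vertex set to be $\{1,\dots,2k\}$, and put $I_i=\{i+1,\dots,i+k\}$ for $0\le i\le k$. For $1\le i\le k$, let $H_i$ be the complete 3-partite 3-graph whose classes are $\{i,i+k\}$, $I_{i-1}\cap I_i$ and the set of all other vertices.

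  Fix a 3-set $T$, and call an interval \emph{heavy} if it contains at least two points of $T$. As $I_0$ and $I_k$ are complementary, exactly one of them is heavy. So heaviness changes an odd number of times along the sequence $I_0,I_1,\dots,I_k$.

  Now $I_i$ comes from $I_{i-1}$ by exchanging $i$ for $i+k$. Hence heaviness changes at this step if and only if $T$ has exactly one point in $\{i,i+k\}$ and exactly one point in $I_{i-1}\cap I_i$, which is to say that $T$ is an edge of $H_i$. Thus $T$ lies in an odd number of the $H_i$.
 \end{proof}

\section{Odd covers of complete graphs}

 We turn to the lower bound, which is originally from \cite{buchanan}. Solving an underdetermined linear system is the idea of Tverberg's proof~\cite{tverberg} of the Graham--Pollak theorem, and sets that meet every class of an odd cover evenly are used in \cite{buchanan2}. The saving below comes from imposing no condition on one of the classes.

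 \begin{thm}\label{lower}
  For every $n\ge2$ we have $b(n)\ge n/2$.
 \end{thm}
 \begin{proof}
  Suppose that $G_1,\dots,G_m$ is an odd cover of $K_n$ with $2m<n$, where $G_i$ has classes $X_i$ and $Y_i$. There is a nonempty set $S$ of vertices that has even size and meets every class, except possibly $Y_1$, in an even number of points: these requirements are $2m$ homogeneous linear equations over $\mathbb F_2$ in $n$ unknowns. Choose $v\in S$, taking $v\in Y_1$ if possible.

  In each $G_i$, the number of neighbours of $v$ in $S$ is $0$, $|S\cap X_i|$ or $|S\cap Y_i|$. This number is even, since $|S\cap Y_1|$ arises only when $v\in X_1$, and then $S\cap Y_1$ is empty by the choice of $v$. So the edges from $v$ to the rest of $S$ are covered an even number of times in total. But there is an odd number of these edges, namely $|S|-1$, and each is covered an odd number of times. This is a contradiction.
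 \end{proof}

 The two theorems are joined by taking a link, as in \cite{leadertan}. Fix a vertex $z$ of $K_n^{(3)}$ and an odd cover. Discard the members in which no class contains $z$, and from each of the others delete the class that does. A pair $\{x,y\}$ avoiding $z$ is an edge of the resulting complete bipartite graph exactly when $\{x,y,z\}$ was an edge of that member. Hence $b(n-1)\le b_3(n)$, and so for $k\ge2$ we have
 \[
  k=\left\lceil\frac{2k-1}{2}\right\rceil\le b(2k-1)\le b_3(2k)\le k.
 \]
 This proves \eqref{main}.

 \begin{corollary}
  If $n\ge3$ is odd then $b(n)=(n+1)/2$, and if $n\ge4$ is even then $b_3(n)=n/2$.\qed
 \end{corollary}

 We remark that, if only graphs are of interest, the sliding interval gives the upper bound directly. On the vertex set $\{1,\dots,2k-1\}$, let $Q_i$ be the edge set of the clique on $I_i$, for $0\le i\le k-1$. Each symmetric difference $Q_{i-1}\mathbin{\triangle}Q_i$ is complete bipartite, with classes $\{i,i+k\}$ and $I_{i-1}\cap I_i$. Modulo 2, the sum of these $k-1$ graphs telescopes to $Q_0\mathbin{\triangle}Q_{k-1}$, which consists of two cliques sharing only the vertex $k$. The missing edges are those from $\{1,\dots,k-1\}$ to $\{k+1,\dots,2k-1\}$, and they form one more complete bipartite graph.

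 This last cover is the link of the vertex $2k$ in the proof of Theorem~\ref{upper}. After relabelling it is also the cover found in \cite{buchanan2}, so the two known constructions are in fact the same.

\end{document}
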